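# A coupling proof of the normal subgroup theorem for two-dimensional Euclidean buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lécureux and Witzel proved that if a group acts properly and cocompactly on an irreducible two-dimensional Euclidean building, then every normal subgroup acts trivially or has finite index. We give a short elementary proof that uses no property (T), amenability, boundary theory or ergodic theory. We couple random walks that run along walls, and so bound the diameter of the quotient directly. The proof also bounds the index.

## 1. Introduction

Throughout, $X$ is an irreducible two-dimensional Euclidean building, so its type is $\tilde A_2$, $\tilde C_2=\tilde B_2$ or $\tilde G_2$. As in [LW], buildings are thick and locally finite. Groups act by simplicial automorphisms. An action is proper and cocompact if it has finite stabilizers and finitely many orbits of chambers.

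**Theorem A.** *Let $\Gamma$ act properly and cocompactly on $X$, and let $N\lhd\Gamma$. Then either $N$ is finite and lies in the kernel of the action, or $N$ has finite index in $\Gamma$.*

**Previous results.** For lattices in higher-rank simple algebraic groups, this is Margulis's normal subgroup theorem [Ma]. Bader, Furman and Lécureux [BFL] proved Theorem A in type $\tilde A_2$, building on [BCL]. Lécureux and Witzel [LW] proved it in all types, and theirs is the only proof of the full statement that I know of. Combined with the examples of Titz Mite and Witzel [TW], it yields simple lattices on $\tilde C_2$-buildings.

These proofs all follow Margulis's strategy of showing that $\Gamma/N$ has property (T) and is amenable. In the present generality, property (T) is a theorem of Oppenheim [Op]. Amenability is deduced from the amenability of the boundary action and a measurable factor theorem. In [LW], the factor theorem in turn needs invariant measures on spaces of embedded wall spaces, ergodicity of the singular Cartan flow, and martingale convergence.

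**What is new.** We prove Theorem A without either half of that strategy. The only inputs are the textbook facts about buildings listed in Section 2. We neither use nor reprove the factor theorem. The proof also gives the following quantitative statement.

**Theorem B.** *Let $\Gamma$ act properly and cocompactly on $X$, preserving types. There is a constant $C=C(X,\Gamma)$ with the following property. If $N\lhd\Gamma$ contains an element that moves some special vertex by a distance $R>0$, then the chamber graph of $N\backslash X$ has diameter at most $e^{CR}$, and $[\Gamma:N]\le \exp(e^{CR})$.*

**The idea.** Take two chambers that share an edge, and slide them along a random geodesic that prolongs this edge. They remain adjacent forever. Because $N$ is normal and nontrivial, there is a uniformly positive chance that their walks meet in $N\backslash X$ (Section 4). Hence the lazy version of this walk contracts their difference exponentially in $\ell^1$. The walks in different directions commute, because translations commute. A suitable product of them therefore forgets its starting point exponentially fast, and this forces the quotient to be bounded (Section 5).

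**Credit for ideas.** The use of singular directions goes back to Margulis, and the use of perspectivities in this setting to [BCL, BFL, LW]. Lemma 1 is a relative of the 2-transitivity of projectivity groups [Kn]. Lemma 3 combines mass transport with Tits's argument that a subgroup containing a Borel subgroup is parabolic. Section 5 uses Doeblin's coupling argument, in the spirit of path coupling [BD] and Ollivier's discrete Bonnet–Myers theorem [Ol]. Combining estimates in two singular directions to get a Cauchy sequence is reminiscent of Lafforgue's proof of strong property (T) [La].

## 2. Notation and standard facts

Let $\Sigma=\mathbb R^2$ be the model apartment and $W$ its affine Weyl group. Fix a chamber $a$ of $\Sigma$ with a special vertex at the origin. Let $s_1,s_2$ be the reflections in the two sides of $a$ through $0$, and let $s_0$ be the reflection in the third side. Then $W=\Lambda\rtimes W_0$, where $W_0=\langle s_1,s_2\rangle$ and $\Lambda\subset\mathbb R^2$ is the lattice of translations. The word length $\ell(w)$ is the number of walls separating $a$ from $wa$.

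A vertex has *type* $0$ if it has the type of the origin. In $\Sigma$, these vertices form the set $\Lambda$. An *$i$-edge* is an edge of the same type as the side of $a$ fixed by $s_i$.

Let $\mathcal C$ be the set of chambers of $X$, let $\delta\colon\mathcal C\times\mathcal C\to W$ be the Weyl distance, and let $\operatorname{dist}=\ell\circ\delta$ be the gallery distance. Thus $\delta(c,c')=s_i$ means that $c$ and $c'$ are distinct and share an $i$-edge. In $\Sigma$ we have $\delta(a,wa)=w$.

We use the following facts; see [AB], [Pa] and [VM].

**(F1)** If $\ell(ww')=\ell(w)+\ell(w')$, then $\delta(c,c')=ww'$ if and only if there is a chamber $d$ with $\delta(c,d)=w$ and $\delta(d,c')=w'$. This $d$ is unique.

**(F2)** Each $i$-edge lies in $q_i+1$ chambers, where $q_i\ge2$ depends only on $i$. By (F1), the number $q_w$ of chambers $d$ with $\delta(c,d)=w$ is then independent of $c$, and $q_w=q_{w^{-1}}$.

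**(F3)** The link of a vertex $z$ is the graph whose vertices are the edges of $X$ at $z$ and whose edges are the chambers at $z$. It is a thick generalized $m$-gon, where $m$ is the number of walls through $z$ in an apartment. That is, it is bipartite (by type), has diameter $m$ and girth $2m$, and has all degrees at least $3$.

In such a graph, a non-backtracking path of length at most $m$ is a geodesic, and one of length at most $m+1$ lies on a $2m$-cycle. Vertices $u,v$ at distance $m$ are called *opposite*. In that case each edge at $u$ begins exactly one geodesic from $u$ to $v$, and each edge at $v$ ends exactly one. The resulting bijection from the edges at $u$ to the edges at $v$ is the *perspectivity* from $u$ to $v$.

**(F4)** The building $X$ is a complete CAT(0) space on which automorphisms act isometrically. Apartments are convex, and any two points lie in one. The displacement function of an isometry is convex, and an isometry of finite order has a fixed point.

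### Three translations

Let $D$ be the closed cone with apex $0$ spanned by $a$. For $i=1,2$, let $\lambda_i$ be the shortest nonzero vector of $\Lambda\cap D$ fixed by $s_i$. Put $\lambda_0=s_0(0)\in\Lambda$. This vector also lies in $D$, because the triangle $a$ has no obtuse angle. Let $t_i\in W$ be the translation by $\lambda_i$.

Every wall is a level set of a linear form that is nonnegative on $D$. So for $\mu,\nu\in\Lambda\cap D$, no wall separates $a+\mu$ from both $a$ and $a+\mu+\nu$. Hence, for $i,j\in\{0,1,2\}$ and $k\ge0$,
$$\ell(t_it_j)=\ell(t_i)+\ell(t_j),\qquad \ell(t_i^k)=k\,\ell(t_i).\tag{1}$$
For $i=1,2$, the translation $t_i$ preserves each side of the mirror of $s_i$. Hence
$$s_it_i^k=t_i^ks_i,\qquad \ell(s_it_i^k)=1+\ell(t_i^k).\tag{2}$$
Let $w_*\in W_0$ be the linear part of $s_0$. It is a reflection in a dihedral group of order at most $12$. The chambers $a$ and $w_*a$ both contain $0$, so they lie on the same side of the mirror of $s_0$. Hence
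$$t_0=s_0w_*,\qquad \ell(t_0)=1+\ell(w_*),\qquad \ell(w_*)\le5.\tag{3}$$

From now until the final paragraphs of Section 5, $\Gamma$ acts properly and cocompactly and **preserves types**.

## 3. Sliding chambers along walls

In this section and the next, fix $i\in\{1,2\}$ and write $s=s_i$, $t=t_i$ and $\lambda=\lambda_i$. Let $H=\mathbb R\lambda$ be the mirror of $s$.

An edge path in $X$ is *straight* if consecutive edges are opposite in the link of their common vertex. Composing perspectivities gives a bijection from the chambers on its first edge to the chambers on its last edge. We call this bijection *transport*. An *$i$-path* is a straight path that starts at a vertex of type $0$ with an $i$-edge.

The first lemma will let us merge two straight paths that arrive at the same vertex, together with the chambers they carry.

**Lemma 1.** *Let $u\ne u'$ be vertices of the same type in a thick generalized $m$-gon with $m\geq3$. There are edges $b$ at $u$ and $b'$ at $u'$ with the following property. For any edges $c\neq b$ at $u$ and $c'\ne b'$ at $u'$, there is a vertex $v$ opposite both $u$ and $u'$ such that the two perspectivities send $c$ and $c'$ to the same edge at $v$.*

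In particular, any two vertices of the same type have a common opposite.

*Proof.* Fix a geodesic from $u$ to $u'$, and let $b$ and $b'$ be its first and last edges. We claim that there is a non-backtracking path from $u$ to $u'$ that begins with $c$, ends with $c'$, and has length at most $2m-2$.

Suppose that $u$ and $u'$ are not opposite. Then the geodesic has length between $2$ and $m-1$. Adding $c$ and $c'$ at its ends gives a non-backtracking path of length at most $m+1$, which lies on a $2m$-cycle. The other arc of this cycle from $u$ to $u'$ is the required path.

Suppose that $u$ and $u'$ are opposite. Then $m$ is even, so $m\ge4$. Let $y$ and $y'$ be the other endpoints of $c$ and $c'$. Their distance is $m-2$ or $m$. If it is $m-2$, we get a geodesic $u,y,\dots,y',u'$ of length $m$. If it is $m$, there are at least three geodesics from $y$ to $y'$, and one of them neither begins with $c$ nor ends with $c'$. Adding $c$ and $c'$ to it gives a non-backtracking path of length $m+2\le 2m-2$. This proves the claim.

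The path has even length $2h$, with $1\le h\le m-1$. Leave its midpoint by a third edge, and walk a total of $m-h$ steps without backtracking, ending at a vertex $v$. This gives non-backtracking paths of length $m$ from $u$ and from $u'$ to $v$. They are geodesics, they begin with $c$ and $c'$, and they have the same last edge. ∎

**Lemma 2.** *Suppose that the last edge of an $i$-path starts at a vertex of type $0$. Then the path reaches that vertex after Euclidean length $k|\lambda|$ for some integer $k\ge0$. If transport along the path takes $c$ to $d$, then $\delta(c,d)=t^k$.*

*Proof.* The type of a vertex in a link determines the type of its opposites. So the path has the same sequence of types as the ray $\mathbb R_{\ge0}\lambda$ in $\Sigma$.

Let $c=c_0,c_1,\dots$ be the successive transports of $c$. Let $a=a_0,a_1,\dots$ be the chambers on the successive edges of the ray, on the same side of $H$ as $a$. The pairs $(c_{j-1},c_j)$ and $(a_{j-1},a_j)$ are the first and last edges of link geodesics with the same length and types. Therefore
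$$\delta(c_{j-1},c_j)=\delta(a_{j-1},a_j).$$
The walls separating $a_{j-1}$ from $a_j$ are the walls other than $H$ through the $j$-th vertex of the ray. Each such wall meets $H$ only once, so the lengths of these Weyl distances add. By (F1), $\delta(c_0,c_j)=\delta(a_0,a_j)$.

If the $j$-th vertex of the ray has type $0$, then it equals $k\lambda$ for some $k$, and $a_j=t^ka$. ∎

**Lemma 3.** *There is a constant $K=K(X,\Gamma)$ such that for any chambers $c$ and $b$, there are $\gamma\in\Gamma$ and $0\le k\le K$ with $\delta(c,\gamma b)=t^k$.*

*Proof.* Fix $b$. Let $G$ be the set of chambers $c$ such that $\delta(c,\gamma b)=t^k$ for some $\gamma\in\Gamma$ and $k\ge0$. This set is nonempty and $\Gamma$-invariant. It suffices to show that $G=\mathcal C$, since the least possible $k$ depends only on the $\Gamma$-orbits of $c$ and $b$.

For a $\Gamma$-set $Z$ with finite stabilizers and finitely many orbits, put $\operatorname{vol}Z=\sum_{z\in\Gamma\backslash Z}|\Gamma_z|^{-1}$. If $Z\to Z'$ is equivariant and exactly $q$-to-one, the orbit–stabilizer formula gives $\operatorname{vol}Z=q\operatorname{vol}Z'$. By (F1) and (1),
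$$\{(c,d):\delta(c,d)=t,\ d\in G\}\ \subseteq\ \{(c,d):\delta(c,d)=t,\ c\in G\}.$$
By (F2), both sets have volume $q_t\operatorname{vol}G$. So they are equal.

Say that $w\in W$ *respects* $G$ if, whenever $\delta(c,d)=w$, we have $c\in G\Leftrightarrow d\in G$. We have shown that $t$ respects $G$.

Suppose that $w=s_jw'$ respects $G$, where $\ell(w)=1+\ell(w')$. Given chambers with $\delta(c,c')=s_j$, choose a third chamber $c''$ on their common edge, and a chamber $d$ with $\delta(c'',d)=w'$. Then $\delta(c,d)=\delta(c',d)=w$, so $c\in G\Leftrightarrow c'\in G$. Thus $s_j$ respects $G$. So does $w'$: if $\delta(c'',d)=w'$, then any $c$ with $\delta(c,c'')=s_j$ satisfies $\delta(c,d)=w$.

By induction, every letter in a reduced word for $t$ respects $G$. All three generators occur in this word, because $t$ has infinite order and any two generators generate a finite group. Since $X$ is gallery connected, $G=\mathcal C$. ∎

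## 4. Adjacent chambers meet modulo $N$

Let $N\lhd\Gamma$. Say that chambers $c$ and $c'$ *meet within $M$ steps* if there are chambers $d,d'$ and integers $0\le k,k'\le M$ with
$$\delta(c,d)=t^k,\qquad\delta(c',d')=t^{k'},\qquad Nd=Nd'.$$
This relation is reflexive and symmetric. It is $\Gamma$-invariant because $N$ is normal.

**Proposition 4.** *Suppose that $n\in N$ moves a vertex $x$ of type $0$ by a distance $R>0$. Then any two chambers that share an $i$-edge meet within $K+2+2R/|\lambda|$ steps.*

*Proof.* **Step 1: coordinates.** The lattice $\Lambda$ is square in type $\tilde C_2$, and hexagonal in types $\tilde A_2$ and $\tilde G_2$. The group $\pm W_0$ is its full group of linear isometries, which is dihedral of order $8$ or $12$ respectively. The vector $\lambda$ is primitive and lies on a mirror of this group.

Let $\beta$ be the primitive vector on a neighbouring mirror, at angle $\pi/4$ or $\pi/6$ from $\lambda$ respectively. Up to similarity, the unordered pair $\{\lambda,\beta\}$ is
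$$\{(1,0),(1,1)\}\qquad\text{or}\qquad\{(1,0),(3/2,\sqrt3/2)\},$$
and it is a basis of $\Lambda$. Hence every orbit of $\pm W_0$ in $\Lambda$ contains a vector $k\lambda+j\beta$ with integers $k,j\ge0$. Also, the line $\beta^\perp$ makes an angle of $\pi/4$ or $\pi/3$ with the wall $H$, so it is a wall too.

Put $y=nx$. Identify an apartment containing $x$ and $y$ with $\Sigma$, preserving types. We may change this identification by an element of $W$. We may also interchange $x$ and $y$, replacing $n$ by $n^{-1}$. So we can assume that
$$x=0,\qquad y=k\lambda+j\beta,\qquad k,j\ge0.$$

**Step 2: two paths that collide.** We construct two $i$-paths with the following properties:

- their first edges are $e$ and $ne$, for some edge $e$;
- they end at the same vertex $z$, whose link has $m\ge3$;
- their last edges $u$ and $u'$ are distinct and have the same type;
- each has length at most $|\lambda|+2R$.

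Note first that if an edge $p$ at $x$ is opposite an $i$-edge, then $p$ is the last edge of an $i$-path $\sigma_p$ of length $|\lambda|$ ending at $x$. Indeed, $p$ has the type of the last edge of $[-\lambda,0]$, so we can take a copy of that segment in an apartment containing $p$.

*Case $j=0$.* Put $z=y$. The segment $[x,y]$ is an $i$-path. Let $u$ be its last edge. By thickness, at least two edges at $x$ are opposite its first edge. Choose one of them, $p$, with $np\ne u$. The edges $u$ and $u'=np$ have the same type, since each is opposite an $i$-edge at $y$. The two paths are $\sigma_p$ followed by $[x,y]$, and $n\sigma_p$.

*Case $j>0$.* Put $x'=k\lambda$, and let $r$ be the reflection that interchanges $x'$ and $y$. Its linear part is the reflection in the wall $\beta^\perp$, and it sends the lattice point $x'$ to the lattice point $y$. Hence $r\in W$, and its mirror is a wall.

The ray from $x'$ in direction $\lambda$ runs along $H$ and crosses this mirror at a point $z$, at an angle of $\pi/4$ or $\pi/3$. So $z$ is a vertex with $m\ge3$. The segments $[x,z]$, $[x',z]$ and $[y,z]=r[x',z]$ are $i$-paths. The last edges $u$ of $[x,z]$ and $u'=ru$ of $[y,z]$ are distinct and have the same type. Both of these segments have length at most $2R$, because $|k\lambda|\le R$ and $|z-x'|=|z-y|\le|j\beta|\le R$.

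Let $e_1$ and $e_2$ be the first edges of $[x,z]$ and $[y,z]$. Then $e_1$ and $n^{-1}e_2$ are $i$-edges at the special vertex $x$. By Lemma 1 they have a common opposite $p$. The two paths are $\sigma_p$ followed by $[x,z]$, and $n\sigma_p$ followed by $[y,z]$.

**Step 3: chambers on $e$ meet.** Let $c$ and $c'$ be chambers on $e$. Transport $c$ along the first path to $u$, and transport $nc'$ along the second path to $u'$. Apply Lemma 1 in the link of $z$. Since transport is bijective, we obtain two exceptional chambers $b,b'$ on $e$ with the following property. If $c\ne b$ and $c'\ne b'$, then both paths can be prolonged straight by a common edge $v$ on which the two transported chambers agree.

If $z$ does not have type $0$, continue along a common straight path until the last edge starts at a vertex of type $0$. Let $d$ be the common transported chamber. Lemma 2 gives
$$\delta(c,d)=t^{k_1},\qquad \delta(c',n^{-1}d)=\delta(nc',d)=t^{k_2},$$
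with $k_1,k_2\le M_0:=2+2R/|\lambda|$. So $c$ and $c'$ meet within $M_0$ steps.

Now take any two distinct chambers on $e$, both different from $b$. At least one of them differs from $b'$, and it can play the role of $c'$. Therefore:

$(*)$ *Any two chambers at Weyl distance $s$ from $b$ meet within $M_0$ steps.*

By $\Gamma$-invariance, $(*)$ also holds with $\gamma b$ in place of $b$, for every $\gamma\in\Gamma$.

**Step 4: all $i$-edges.** Let $c,c'$ be chambers on an arbitrary $i$-edge, and choose a chamber $c''$ on that edge different from both. By Lemma 3, $\delta(c'',\gamma b)=t^h$ for some $\gamma\in\Gamma$ and $h\le K$. By (2) and (F1),
$$\delta(c,\gamma b)=st^h=t^hs.$$
So there is a chamber $d$ with $\delta(c,d)=t^h$ and $\delta(d,\gamma b)=s$. Likewise, there is a chamber $d'$ with $\delta(c',d')=t^h$ and $\delta(d',\gamma b)=s$. By $(*)$, the chambers $d$ and $d'$ meet within $M_0$ steps. By (1) and (F1), $c$ and $c'$ meet within $K+M_0$ steps. ∎

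## 5. The quotient is finite

Assume that some element of $N\lhd\Gamma$ moves a vertex of type $0$ by a distance $R>0$. Let $M$ be the least integer that is at least $K+2+2R/|\lambda_i|$ for both $i=1$ and $i=2$, where $K$ satisfies Lemma 3 for both values of $i$.

Put $Y=N\backslash\mathcal C$. Let $F$ be the space of finitely supported real functions on $Y$, with the $\ell^1$-norm. Write $\bar c\in F$ for the unit mass at $Nc$. For $w\in W$, define a Markov operator on $F$, acting on the right, by
$$\bar c\,P_w=\frac1{q_w}\sum_{d:\ \delta(c,d)=w}\bar d .$$
It is well defined and has norm at most $1$. By (F1), $P_wP_{w'}=P_{ww'}$ whenever the lengths add. So by (1), the operators $P_{t_0},P_{t_1},P_{t_2}$ commute. By (2), $P_{t_i}$ commutes with $P_{s_i}$ for $i=1,2$.

For $i=0,1,2$, let $L_i\subset F$ be the span of the differences $\bar c-\bar c'$, where $c$ and $c'$ share an $i$-edge. Directly from the definition,
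$$f(P_{s_i}-1)\in L_i\quad(f\in F),\qquad\qquad fP_{s_i}=-f/q_i\quad(f\in L_i).\tag{4}$$
Thus $L_i$ is the image of $P_{s_i}-1$. In particular, $P_{t_i}$ preserves $L_i$ for $i=1,2$.

Define the commuting Markov operators
$$A_i=\Big(\frac{1+P_{t_i}}2\Big)^{M}\quad(i=1,2),\qquad A=A_1A_2,\qquad Q=P_{t_0}A.$$
Put $\varepsilon=(2\max(q_{t_1},q_{t_2}))^{-M}$ and $\theta=1-\varepsilon$. Note that $\frac12\le\theta<1$.

**Lemma 5.** *For $f\in L_1\cup L_2$ and $k\geq 0$, we have $\|fA^k\|\le\theta^k\|f\|$.*

*Proof.* Let $i\in\{1,2\}$, and let $c,c'$ share an $i$-edge. We have
$$A_i=2^{-M}\sum_{h=0}^M\binom Mh P_{t_i^h}.$$
By Proposition 4, there is a point of $Y$ to which the probability vectors $\bar cA_i$ and $\bar c'A_i$ both give mass at least $\varepsilon$. Hence $\|(\bar c-\bar c')A_i\|\le2\theta$.

For each $i$-edge, take the image in $Y$ of the set of chambers on it. These images partition $Y$, and any $f\in L_i$ has sum zero on each block. Matching positive with negative mass inside each block, we can write
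$$f=\sum_j\alpha_j(\bar c_j-\bar c_j'),\qquad \alpha_j\ge0,\qquad 2\sum_j\alpha_j=\|f\|,$$
where $c_j$ and $c'_j$ share an $i$-edge. Therefore $\|fA_i\|\le\theta\|f\|$.

Since $A_i$ preserves $L_i$, we get $\|fA_i^k\|\le\theta^k\|f\|$. The other factor of $A$ commutes with $A_i$ and has norm at most $1$. ∎

**Lemma 6.** *For all chambers $c,c'$ and all $k\ge0$,*
$$\|(\bar c-\bar c')Q^k\|\le22\,\theta^k\operatorname{dist}(c,c').$$

*Proof.* By the triangle inequality, we may assume that $c$ and $c'$ are adjacent. Put $f=\bar c-\bar c'$. If they share a $1$-edge or a $2$-edge, the estimate follows from Lemma 5.

Suppose that they share a $0$-edge, and put $\kappa=-1/q_0$, so that $|\kappa|\le\frac12$. By (3) and (4),
$$fP_{t_0}=fP_{s_0}P_{w_*}=\kappa(f+g),\qquad\text{where } g=fP_{w_*}-f.$$
Write $w_*=r_1\cdots r_l$ as a reduced word in $s_1,s_2$, with $l\le5$. Then
$$g=\sum_{j=1}^l fP_{r_1\cdots r_{j-1}}(P_{r_j}-1).$$
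Each term has norm at most $4$, and lies in $L_1\cup L_2$ by (4). So Lemma 5 gives $\|gA^k\|\le20\,\theta^k$. By induction on $k$,
$$fP_{t_0}^k=\kappa^kf+\sum_{j=0}^{k-1}\kappa^{k-j}\,gP_{t_0}^j.$$
Apply $A^k$, which commutes with $P_{t_0}$. Since $\sum_j|\kappa|^{k-j}\le1$, we obtain
$$\|fQ^k\|\le2\cdot2^{-k}+20\,\theta^k\le22\,\theta^k.\qquad∎$$

**Proof of Theorem B.** Choose the origin of $\Sigma$ to have the type of the given special vertex, so that the discussion above applies. Put $\rho=\ell(t_0)+M\ell(t_1)+M\ell(t_2)$. The vector $\bar cQ$ is an average of unit masses $\bar d$ with $\operatorname{dist}(c,d)\le\rho$. By Lemma 6,
$$\|\bar cQ^{k+1}-\bar cQ^k\|\le22\rho\,\theta^k .$$
So $\bar cQ^k$ converges in $\ell^1(Y)$. By Lemma 6 again, the limit $\nu$ does not depend on $c$. Summing the geometric series gives
$$\|\bar cQ^k-\nu\|\le22\rho\,\theta^k/\varepsilon\qquad\text{for every }c\in\mathcal C.$$

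Take $k=\lceil\varepsilon^{-1}\log(22\rho/\varepsilon)\rceil$, so that the right-hand side is less than $1$. For any chambers $c$ and $c'$, the probability vectors $\bar cQ^k$ and $\bar c'Q^k$ are then at distance less than $2$. Hence their supports intersect. These supports lie within gallery distance $k\rho$ of $Nc$ and $Nc'$ respectively. Therefore
$$\operatorname{diam}Y\le2k\rho,\qquad |Y|\le(1+q_0+q_1+q_2)^{2k\rho}.$$

For a fixed chamber $c$, the map $N\gamma\mapsto N\gamma c$ has fibres of size at most $|\Gamma_c|$. So $[\Gamma:N]\le|\Gamma_c|\,|Y|<\infty$.

Finally, $R$ is at least the length of a shortest nonzero vector of $\Lambda$. Hence $M$, $\rho$ and $\log(1/\varepsilon)$ are at most constant multiples of $R$, with constants depending only on $X$ and $\Gamma$. Both bounds in Theorem B follow. ∎

**Proof of Theorem A.** We no longer assume that $\Gamma$ preserves types. Let $\Gamma_0\lhd\Gamma$ be the kernel of the action of $\Gamma$ on the three vertex types. It has finite index, so it acts properly and cocompactly. Put $N_0=N\cap\Gamma_0$.

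Suppose that $N_0$ acts nontrivially. Fixed-point sets are convex, and every apartment is the convex hull of its vertices of type $0$. So $N_0$ moves some vertex of type $0$. By Theorem B, $N_0$ has finite index in $\Gamma_0$. Hence $N$ has finite index in $\Gamma$.

Suppose instead that $N_0$ acts trivially, and let $n\in N$. Since $[n,\Gamma_0]\subseteq N_0$, the displacement function of $n$ is $\Gamma_0$-invariant, and hence bounded. It is also convex, so it is constant on each apartment, and therefore on $X$. Since $n^6\in N_0$, the isometry $n$ has finite order and so has a fixed point. The constant is therefore $0$. Thus $N$ lies in the kernel of the action, which is finite by properness. ∎
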